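\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Stability and hyperk\"ahler metrics]{Stability of the tangent bundle and existence of hyperk\"ahler metrics on HKT manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact simply connected HKT manifold with trivial canonical bundle is hyperk\"ahler if and only if its tangent bundle is polystable for every induced complex structure. Polystability for a single complex structure already forces a holomorphic symplectic form. Both results hold in all dimensions and assume no K\"ahler metric.
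\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a manifold of real dimension $4n$ with three complex structures $I,J,K$ that multiply like the imaginary quaternions. On such a hypercomplex manifold exactly one torsion-free connection $\nabla$, the Obata connection, makes $I,J,K$ parallel~\cite{oba}. One calls $M$ an $SL(n,\HH)$-manifold when the holonomy of $\nabla$ is contained in $SL(n,\HH)$, and hyperk\"ahler when it is contained in $Sp(n)$. Each $L=aI+bJ+cK$ with $a^2+b^2+c^2=1$ is an \textsl{induced complex structure}, and we write $T_L$ for the holomorphic tangent bundle of $(M,L)$.

A metric $g$ which is Hermitian for $I,J,K$ is HKT if the $(2,0)$-form $\Omega=g(J\cdot,\cdot)+\sqrt{-1}\,g(K\cdot,\cdot)$ is $\partial$-closed. A compact HKT manifold has trivial canonical bundle precisely when it is an $SL(n,\HH)$-manifold~\cite{ver-can}. These are the Calabi--Yau manifolds of quaternionic geometry. They are conjectured to carry canonical metrics~\cite{ale-ver,ver-bal}. The corresponding Monge--Amp\`ere equation has smooth solutions on hyperk\"ahler manifolds~\cite{din-sro} and continuous ones in the locally flat case~\cite{gen-tru-vez}.

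The standard non-hyperk\"ahler examples are nilmanifolds~\cite{bdv} and A.~Swann's twists~\cite{swa}, and all of them are built from torus bundles. This raises the problem of whether an irreducible example exists. In the K\"ahler case, the irreducible simply connected Calabi--Yau manifolds are those with stable tangent bundle. We answer the problem in this sense: there is no example beyond the hyperk\"ahler ones.

\begin{theorem}\label{main}
A compact simply connected HKT $SL(n,\HH)$-manifold is hyperk\"ahler if and only if $T_L$ is polystable for every $L$. It is also hyperk\"ahler if $T_L$ is stable for one $L$ and semistable for every $L$.
\end{theorem}

\begin{theorem}\label{symplectic}
Let $M$ be a compact simply connected HKT $SL(n,\HH)$-manifold such that $T_I$ is polystable. Then $(M,I)$ is holomorphically symplectic, and the Hermite--Einstein connection of $T_I$ has holonomy $Sp(n_1)\times\dots\times Sp(n_k)$ with $\sum n_i=n$.
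\end{theorem}

The closest earlier results assume that $(M,I)$ is K\"ahler. M.~Verbitsky proved that $(M,I)$ is then holomorphically symplectic~\cite{ver-kah}. A.~Pipitone Federico and M.~Verbitsky proved that $(M,I,J,K)$ is hyperk\"ahler when $(M,I)$ is a complex torus~\cite{pip-ver}. For compact simply connected manifolds with trivial canonical bundle, the two geometries now compare as follows.

\medskip
\noindent
\begin{minipage}[t]{0.46\textwidth}
In the K\"ahler case~\cite{yau,bea},
\begin{enumerate}
\item the tangent bundle is always polystable;
\item its summands have holonomy $SU(m)$ or $Sp(m)$.
\end{enumerate}
\end{minipage}\hfill
\begin{minipage}[t]{0.50\textwidth}
In the HKT case,
\begin{enumerate}
\item it is polystable for all $L$ only if $M$ is hyperk\"ahler (Section~\ref{sec-twistor});
\item if it is polystable, only $Sp(m)$ occurs (Section~\ref{sec-quartic}).
\end{enumerate}
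\end{minipage}
\medskip

Our starting point is the argument by which M.~Lejmi and P.~Weber~\cite[Section~10]{lej-web}, building on~\cite{glv}, treat $SL(2,\HH)$-manifolds like complex surfaces. They correct a $(2,0)$-form by a term $\partial\partial_Jf$ to make it primitive, and then apply the quaternionic Hodge--Riemann relation. We use this argument with coefficients in tensor bundles. It provides the Atiyah class with a conjugate and yields a Hodge index theorem for their products. The identities between these products come from M.~Kapranov's view of the Atiyah class as a Lie bracket~\cite{kap}.

One may also understand irreducibility as irreducibility of the Obata holonomy. We do not settle that version of the problem, nor the conjectures of~\cite{ale-ver,ver-bal}.

The paper is organised in the following way. Section~\ref{sec-autodual} collects facts on autodual connections and stability, and Section~\ref{sec-index} contains the Hodge index theorem. In Sections~\ref{sec-atiyah} and~\ref{sec-quartic} we study the Atiyah class and prove Theorem~\ref{symplectic}. In Section~\ref{sec-obata} we compare the Hermite--Einstein and Obata connections, and in Section~\ref{sec-twistor} we prove Theorem~\ref{main}. Section~\ref{sec-examples} tests the hypotheses on two examples.

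\section{Autodual connections and stability}\label{sec-autodual}

Until Section~\ref{sec-examples}, $M$ is a compact connected $SL(n,\HH)$-manifold with an HKT metric $g$. Since $SL(1,\HH)=Sp(1)$, we assume $n\geqslant2$. Both conditions are unchanged when the triple $(I,J,K)$ is rotated, so any $L$ may play the role of $I$.

Put $E=T^{1,0}_IM$, so that $J$ maps $E$ onto $T^{0,1}_IM$. Let $W$ be a complex vector bundle with a connection $D$. On the space $\Lambda^{p,0}(W)$ of $W$-valued $(p,0)$-forms we have the operators
\begin{equation}\label{operators}
\partial=\sum_a e^a\wedge D_{e_a},\qquad
\partial_J=J^{-1}\bar\partial J=\sum_a e^a\wedge D_{Je_a}.
\end{equation}
Here $(e_a)$ is a frame of $E$ with dual frame $(e^a)$, and $D$ is coupled with $\nabla$ on forms. On scalar forms $\partial$ and $\partial_J$ anti-commute~\cite{ver-hkt}. In general, if $F$ is the curvature of $D$, then
\begin{equation}\label{anticommutator}
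\partial\partial_J+\partial_J\partial=F^+\wedge,\qquad
F^+(X,Y):=F(X,JY)-F(Y,JX)\quad(X,Y\in E).
\end{equation}

\begin{definition}\cite{kal-ver}
A connection is \textsl{autodual} if its curvature has type $(1,1)$ for every $L$. Equivalently, $F^{2,0}$, $F^{0,2}$ and $F^+$ vanish.
\end{definition}

An autodual connection on $W$ defines a holomorphic bundle $W_L$ on each $(M,L)$, and $J$ identifies $(\Lambda^{\bullet,0}(W),\partial_J)$ with the Dolbeault complex of $W_I$. The structures $L\neq-I$ are parametrised by $t\in\CC$ through
\begin{equation}\label{pencil}
T^{0,1}_LM=\{JX+tX\mid X\in E\}.
\end{equation}
The Obata connection is autodual, and its $(0,1)$-part with respect to $L$ is the holomorphic structure of $T_L$; see~\cite[Section~2]{pip-ver}. A constant quaternion conjugating $I$ into $L$ is a parallel isomorphism $E\to T^{1,0}_LM$. Hence $T_L\simeq E_L$.

Degree and stability on $(M,L)$ refer to the Gauduchon metric conformal to $g$. As $\det E$ has a parallel section, $T_L$ has degree zero. We use the following form of the Kobayashi--Hitchin correspondence.

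\begin{theorem}\cite{li-yau,lub-tel}\label{KH}
A holomorphic bundle on $(M,L)$ is polystable of degree zero if and only if it has a Hermitian metric whose Chern curvature has zero trace with respect to $g$. In that case it is stable if and only if the Chern connection is irreducible, and the metric of a stable bundle is unique up to a constant.
\end{theorem}

We call such a metric Hermite--Einstein. For $L=I$ the condition reads $F^+\wedge\Omega^{n-1}=0$. A unitary autodual connection satisfies it for every $L$.

\section{A Hodge index theorem with coefficients}\label{sec-index}

In this Section, $W$ carries a unitary autodual connection. On hyperk\"ahler manifolds the statements below belong to the theory of hyperholomorphic bundles~\cite{ver-hyp}. We obtain them by the argument of~\cite[Section~10]{lej-web}.

For $\alpha\in\Lambda^{p,0}(W)$ put $\alpha^\dagger=J\bar\alpha\in\Lambda^{p,0}(W^*)$. This operation respects wedge products, and
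\begin{equation*}
\alpha^{\dagger\dagger}=(-1)^p\alpha,\qquad
(\partial\alpha)^\dagger=-\partial_J\alpha^\dagger,\qquad
(\partial_J\alpha)^\dagger=\partial\alpha^\dagger.
\end{equation*}
We call $\alpha$ \textsl{biclosed} if $\partial\alpha=\partial_J\alpha=0$. The HKT form $\Omega=\Omega^\dagger$ is biclosed.

Let $\Phi$ be a $\nabla$-parallel $(2n,0)$-form which is a positive multiple of $\Omega^n$ at each point. For a scalar $(2k,0)$-form $\varphi$ set
$$\cI(\varphi)=\int_M\varphi\wedge\Omega^{n-k}\wedge\bar\Phi,$$
and scale $\Phi$ so that $\cI(1)=1$. By Stokes' theorem, $\cI$ vanishes on $\partial$-exact and on $\partial_J$-exact forms~\cite[Section~6]{lej-web}.

At any point we can write $\Omega=\sum_i\epsilon_i\wedge\epsilon_i^\dagger$. In such a coframe one checks the following facts, where signs are taken relative to $\Omega^n$.
\begin{itemize}
\item[(P1)] If $\gamma\neq0$ is a $(1,0)$-form, then $\gamma\wedge\gamma^\dagger\wedge\Omega^{n-1}>0$.
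\item[(P2)] For $(1,0)$-forms, $\gamma\wedge\gamma^\dagger\wedge\delta\wedge\delta^\dagger\wedge\Omega^{n-2}\geqslant0$. Equality holds only if $\gamma$ and $\delta$ lie in one $\dagger$-invariant complex plane.
\item[(P3)] If $\alpha\neq0$ is a \textsl{primitive} $(2,0)$-form, that is $\alpha\wedge\Omega^{n-1}=0$, then $\alpha\wedge\alpha^\dagger\wedge\Omega^{n-2}<0$.
\end{itemize}
The last one is the Hodge--Riemann relation of~\cite{ver-bal}. On biclosed forms in $\Lambda^{2,0}(W)$ we consider the Hermitian form
$$Q(\alpha,\beta)=\cI(\alpha\wedge\beta^\dagger),$$
in which $W$ is contracted with $W^*$. We abbreviate $Q(\alpha)=Q(\alpha,\alpha)$.

\begin{lemma}\label{bochner}
Define $\Box$ on sections of $W$ by $\partial\partial_Jf\wedge\Omega^{n-1}=(\Box f)\,\Omega^n$. Then $\Box$ is elliptic and self-adjoint for the measure $\Omega^n\wedge\bar\Phi$, and its kernel consists of the parallel sections. In particular, holomorphic sections of $W_I$ are parallel.
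\end{lemma}

\begin{proof}
The symbol of $\Box$ is a multiple of that of the Laplacian. Integrating by parts in the two possible orders gives
$$\cI(\Box f\cdot f_1^\dagger)=\cI\big(\partial_Jf\wedge(\partial_Jf_1)^\dagger\big)=\cI\big(\partial f\wedge(\partial f_1)^\dagger\big).$$
The claims follow from (P1).\end{proof}

\begin{theorem}\label{index}
Every biclosed $\alpha\in\Lambda^{2,0}(W)$ can be written as
$$\alpha=s(\alpha)\,\Omega+\alpha_0+\partial\partial_Jf,$$
with $s(\alpha)$ parallel and $\alpha_0$ primitive. Moreover:
\begin{enumerate}
\item The radical of $Q$ is the space of $\partial\partial_J$-exact forms. It contains every biclosed form which is $\partial$-exact or $\partial_J$-exact.
\item If $W$ has no non-zero parallel section, then $Q\leqslant0$.
\item Suppose that the parallel sections of $W$ form a line. If $Q(\beta)>0$, $Q(\alpha,\beta)=0$ and $s(\alpha)\neq0$, then $Q(\alpha)<0$.
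\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{bochner}, the section $\alpha\wedge\Omega^{n-1}/\Omega^n$ equals $s(\alpha)+\Box f$ with $s(\alpha)$ parallel. This gives the decomposition. Biclosed forms that are exact for either operator lie in the radical, by Stokes' theorem. Therefore
$$Q(\alpha,\beta)=\langle s(\alpha),s(\beta)\rangle-(\alpha_0,\beta_0),$$
where $(\cdot,\cdot)$ is positive definite by (P3). This proves (1) and (2). In (3) we have $|s(\alpha)||s(\beta)|\leqslant\|\alpha_0\|\|\beta_0\|$ and $\|\beta_0\|<|s(\beta)|$. Hence $|s(\alpha)|<\|\alpha_0\|$.
\end{proof}

We write $\alpha\equiv\beta$ when two biclosed $(2,0)$-forms differ by a $\partial\partial_J$-exact form. This relation is preserved by $\dagger$ and by parallel bundle maps.

\begin{corollary}\label{representative}
Every class in $H^1(M,W_I)$ has a unique biclosed representative in $\Lambda^{1,0}(W)$. Taking this representative commutes with parallel bundle maps.
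\end{corollary}

\begin{proof}
If $\partial_J\gamma=0$, then $\partial\gamma$ is biclosed and $\partial$-exact. So $\partial\gamma=\partial\partial_Jf$, and $\gamma-\partial_Jf$ is biclosed. If a form $\partial_Jf$ is biclosed, then $f$ is parallel by Lemma~\ref{bochner}. This gives uniqueness, which implies the last claim.
\end{proof}

\section{The Atiyah class}\label{sec-atiyah}

In this Section and the next, $M$ is simply connected and $T_I$ is polystable. Let $D$ be the Chern connection of a Hermite--Einstein metric on $E$. It has the same $(0,1)$-part as $\nabla$, so
$$\nabla=D+\rho,\qquad\rho\in\Lambda^{1,0}(\End E).$$
The two connections define the same operator $\partial_J$. Unless stated otherwise, $\partial$ and the word ``parallel'' refer to $D$.

\begin{lemma}\label{D-autodual}
The connection $D$ is autodual, and $\partial_J\rho=0$.
\end{lemma}

\begin{proof}
Let $F$ be the curvature of $D$. Since $\nabla$ is autodual, \eqref{anticommutator} gives $F^+=-\partial_J\rho$. As $F$ is skew-Hermitian, in a unitary frame we have $((F^+)^a_b)^\dagger=(F^+)^b_a$. Using $\partial_J^2=0$, we get
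$$\cI\big(F^+\wedge(F^+)^\dagger\big)=\cI\big(\tr(\partial_J\rho\wedge\partial_J\rho)\big)=0.$$
But $F^+$ is primitive, so it vanishes by (P3).
\end{proof}

Section~\ref{sec-index} thus applies to all tensor bundles of $E$ and to their parallel subbundles.

\begin{lemma}\label{forms}
A $\partial$-exact holomorphic form on $(M,I)$ is zero. Hence all holomorphic forms are closed, and there is no non-zero holomorphic $1$-form.
\end{lemma}

\begin{proof}
By \eqref{operators}, holomorphic forms are $\partial_J$-closed. Let $\eta\neq0$ be holomorphic and $\partial$-exact. On a compact HKT $SL(n,\HH)$-manifold, every $\partial_J$-closed and $\partial$-exact form is $\partial\partial_J$-exact~\cite[Theorem~2.3]{glv}. So $\eta$ is $\partial_J$-exact.

By Lemma~\ref{bochner}, $\eta$ and $\Phi$ are parallel. Since $D$ is unitary, there is a parallel, hence holomorphic, form $\eta'$ with $\eta\wedge\eta'=\Phi$. Then $\Phi$ is $\partial_J$-exact, which contradicts $\cI(\Phi)>0$. The last claim follows because $M$ is compact and simply connected.
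\end{proof}

The Atiyah class~\cite{ati} of $T_I$ lies in $H^1(M,E^*\otimes\End E)$. In the $\partial_J$-complex it is represented by the $(1,0)$-form $X\mapsto F(\cdot,JX)$, where $F$ is the curvature of either $D$ or $\nabla$. Let $R$ be its biclosed representative. The endomorphism part of $R$ acts on every tensor bundle.

\begin{lemma}\label{annihilate}
Let $W$ be a tensor bundle of $E$ and let $\beta\in\Lambda^{1,0}(W)$ be biclosed. Then $R\cdot\beta\equiv0$ in $\Lambda^{2,0}(E^*\otimes W)$.
\end{lemma}

\begin{proof}
The $(0,1)$-form $J\beta$ is $\bar\partial$-closed, so $F\wedge J\beta=\bar\partial(D^{1,0}J\beta)$. Thus $R\cdot\beta$ is $\partial_J$-exact, and Theorem~\ref{index}(1) applies.
\end{proof}

Let $G$ be the closure of the holonomy group of $D$. It is compact and connected. We write $\g$ for its complexified Lie algebra and also for the corresponding subbundle of $\End E$. Since $\Phi$ is parallel, $\g\subset\mathfrak{sl}(E)$.

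The representative of the Atiyah class given by $D$ takes values in $E^*\otimes\g$. The one given by $\nabla$ takes values in $S^2E^*\otimes E$, by the first Bianchi identity. By Corollary~\ref{representative}, $R$ takes values in the prolongation
$$\g^{(1)}=(E^*\otimes\g)\cap(S^2E^*\otimes E).$$

Choose an orthogonal decomposition $E=\bigoplus E_i$ into irreducible parallel subbundles. If $X\in E_i$ and $Y\in E_j$, then $R(X,Y)=R(Y,X)$ has values in $E_i\cap E_j$. Hence $R=\sum R_i$, where $R_i$ has values in $S^2E_i^*\otimes E_i$ and is trace-free. We need the following part of a classical classification.

\begin{theorem}\cite{car,kob-nag}\label{cartan}
Let $\mathfrak h\subset\mathfrak{sl}(V)$ be a complex Lie algebra acting irreducibly on $V$. If $\mathfrak h^{(1)}\neq0$, then $\mathfrak h$ is $\mathfrak{sl}(V)$ or $\mathfrak{sp}(V)$.
\end{theorem}

\begin{proposition}\label{holonomy}
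Each $\det E_i$ has a non-zero parallel section and each $R_i$ is non-zero. Moreover $\g=\bigoplus\g_i$, where $\g_i$ is $\mathfrak{sl}(E_i)$ or $\mathfrak{sp}(E_i)$.
\end{proposition}

\begin{proof}
As $R_i$ is trace-free, the Atiyah class of $\det E_i$ vanishes. So $\det E_i$ has a holomorphic connection $D+b$, with $b$ of type $(1,0)$. Its curvature $\partial b$ is holomorphic, hence zero by Lemma~\ref{forms}. Since $M$ is simply connected, $\det E_i$ is holomorphically trivial, and Lemma~\ref{bochner} gives the first claim. The centre of $\g$ then acts on each $E_i$ by trace-free scalars, so $\g$ is semisimple.

Suppose that $R_i\neq0$. By Theorem~\ref{cartan}, the image $\g_i$ of $\g$ in $\End E_i$ is $\mathfrak{sl}(E_i)$ or $\mathfrak{sp}(E_i)$, and so it is simple. The endomorphisms $R(X,\cdot)$ with $X\in E_i$ belong to $\g$ and vanish on the other summands. Hence $\g\cap\End E_i$ is a non-zero ideal of $\g_i$, and $\g_i\subset\g$. If $E_0$ denotes the sum of the summands with $R_i=0$, we obtain
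$$\g=\g_0\oplus\bigoplus_{R_i\neq0}\g_i,\qquad\g_0\subset\End E_0.$$
It remains to show that $E_0=0$. By Lemma~\ref{forms} and semisimplicity, the bundle $\mathfrak l=\g_0\oplus E_0$ has no non-zero parallel section.

The Atiyah class of $E_0$ vanishes in $H^1(M,E^*\otimes\g_0)$. So $E_0$ has a holomorphic connection $D^0=D+b$ with $b\in\Lambda^{1,0}(\g_0)$. Let $F^0$ be its curvature. Let $\pi_0$ be the projection onto $E_0$, viewed as an $E_0$-valued holomorphic $1$-form, and put $\tau=d^{D^0}\pi_0$. The map $F^0+\tau:\Lambda^2E\to\mathfrak l$ is holomorphic, hence parallel, hence $\g$-equivariant.

Let $E_i$ be a summand outside $E_0$. By $\g_i$-equivariance, this map vanishes on $E_i\otimes E_j$ for $j\neq i$. It maps $\Lambda^2E_i$ into the $\g$-invariants of $\mathfrak l$, which are zero. So $F^0$ and $\tau$ are $\g_0$-invariant tensors on $E_0$.

We now use the usual construction for a connection with parallel torsion and curvature. Extend the bracket of $\g_0$ and its action on $E_0$ to a bracket on $\mathfrak l$ by
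$$[x,y]=-F^0(x,y)-\tau(x,y)\qquad(x,y\in E_0).$$
On the bundle of frames of $E_0$ adapted to $\g_0$, this bracket has constant coefficients. The sum $\eta$ of the connection form of $D^0$ and of $\pi_0$ satisfies $d\eta+\frac12[\eta,\eta]=0$. As $\eta$ is pointwise surjective, differentiating gives the Jacobi identity. Therefore $D^0+\operatorname{ad}\pi_0$ is a flat holomorphic connection on $\mathfrak l$, and $\mathfrak l$ is holomorphically trivial. By Lemma~\ref{bochner} it is spanned by parallel sections. Hence $\mathfrak l=0$.
\end{proof}

The identity of $E$ is a $\partial_J$-closed element of $\Lambda^{1,0}(E)$. Let $\kappa$ be its biclosed representative. The next Lemma is modelled on the radiance obstruction of affine geometry~\cite{gol-hir}.

\begin{lemma}\label{kappa}
At some point of $M$, the components $\kappa^1,\dots,\kappa^{2n}$ are linearly independent.
\end{lemma}

\begin{proof}
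The $(2n,0)$-form $\Phi(\kappa\cdot,\dots,\kappa\cdot)$ differs from $\Phi$ by a $\partial_J$-exact form. So $\cI$ does not vanish on it.
\end{proof}

\section{A quartic inequality}\label{sec-quartic}

We now fix one summand $E_i$, of rank $r\geqslant2$. All indices refer to a unitary frame of $E_i$. Repeated indices are summed and wedge signs are omitted. The $(1,0)$-forms
$$R^c_{ab}=R^c_{ba},\qquad S^{ab}_c:=(R^c_{ab})^\dagger$$
anti-commute. They satisfy $R^a_{ab}=0$ and $(S^{ab}_c)^\dagger=-R^c_{ab}$. Consider the biclosed $(2,0)$-forms
\begin{gather*}
u^{xb}_{ac}=R^y_{ac}S^{xb}_y,\qquad v^{xb}_{ac}=R^x_{ay}S^{yb}_c,\qquad k_{ab}=R^x_{ay}R^y_{bx}=-k_{ba},\\
C^b_c=R^y_{ac}S^{ab}_y,\qquad\theta=C^b_b,\qquad\chi=\kappa^a(\kappa^a)^\dagger.
\end{gather*}
Their conjugates are
$$(u^{xb}_{ac})^\dagger=u^{ac}_{xb},\qquad(v^{xb}_{ac})^\dagger=v^{ca}_{bx},\qquad(C^b_c)^\dagger=C^c_b.$$
We put $N=Q(C)=\cI(C^b_cC^c_b)$.

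\begin{lemma}\label{identities}
We have $C^b_c\equiv R^b_{ay}S^{ay}_c$, $Q(u)=-N$ and $Q(k)=N$.
\end{lemma}

\begin{proof}
Lemma~\ref{annihilate}, applied to $S$, gives
\begin{equation}\label{invariance}
v^{xb}_{ac}+v^{bx}_{ac}\equiv u^{xb}_{ac}.
\end{equation}
Contracting $x$ with $a$ proves the first claim. It follows that
$$Q(u)=\cI\big(R^y_{ac}S^{xb}_yR^z_{xb}S^{ac}_z\big)=-\cI\big(R^y_{ac}S^{ac}_z\,R^z_{xb}S^{xb}_y\big)=-N.$$
In the same way,
$$Q(v)=\cI\big(R^x_{ay}S^{yb}_cR^c_{bz}S^{za}_x\big)=-\cI\big(R^x_{ay}S^{za}_x\,R^c_{bz}S^{yb}_c\big)=-N.$$
The conjugate of \eqref{invariance} is $v^{xb}_{ac}+v^{xb}_{ca}\equiv u^{xb}_{ac}$. Comparing the two relations, we get $v^{bx}_{ac}\equiv v^{xb}_{ca}$. Hence
$$Q(k)=\cI\big(R^x_{ay}R^y_{bx}S^{az}_wS^{bw}_z\big)=-\cI\big(v^{xz}_{yw}v^{yw}_{xz}\big)=-\cI\big(v^{xz}_{yw}v^{wy}_{zx}\big)=-Q(v)=N.\qedhere$$
\end{proof}

By (P2), $Q(\theta)\geqslant0$ and $Q(\chi)\geqslant0$. If $r\geqslant3$, then Lemma~\ref{kappa} and (P2) show that $Q(\chi)>0$.

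\begin{proposition}\label{positive}
If $Q(\chi)>0$, then $N>0$.
\end{proposition}

\begin{proof}
Let $C_0$ be the trace-free part of $C$, so that $Q(C_0)=N-Q(\theta)/r$. The form $u$ has values in $S^2E_i\otimes S^2E_i^*$, and its contraction is $C$. Let $u_0$ be its totally trace-free part.

If $B$ is trace-free, the tensor $B^x_a\delta^b_c+B^b_a\delta^x_c+B^x_c\delta^b_a+B^b_c\delta^x_a$ has contraction $(r+2)B$ and squared norm $4(r+2)|B|^2$. The identity of $S^2E_i$ has trace and squared norm $r(r+1)/2$. The orthogonal decomposition of $u$ therefore gives
$$-N=Q(u)=Q(u_0)+\frac{4}{r+2}\Big(N-\frac{Q(\theta)}r\Big)+\frac{2\,Q(\theta)}{r(r+1)}.$$
By Proposition~\ref{holonomy}, $S^2E_i$ is irreducible. So the bundle of totally trace-free tensors has no non-zero parallel section, and $Q(u_0)\leqslant0$. We obtain
\begin{equation}\label{inequality}
N\geqslant\frac{2\,Q(\theta)}{(r+1)(r+6)}\geqslant0.
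\end{equation}

Suppose that $N=0$. Then $Q(\theta)=0$ and $Q(C_0)=0$. Since $Q$ is semidefinite on forms with values in trace-free endomorphisms of $E_i$, we get $C_0\equiv0$. Lemma~\ref{annihilate} gives $R^y_{ac}\kappa^c\equiv0$, and so
$$\tfrac1r\,Q(\theta,\chi)=\cI\big(C^b_c\,\kappa^c(\kappa^b)^\dagger\big)=0.$$
But $s(\theta)=\cI(\theta)>0$ by (P1), because $R_i\neq0$. Theorem~\ref{index}(3) now gives $Q(\theta)<0$, a contradiction.
\end{proof}

On a hyperk\"ahler manifold, $N$ is a multiple of the Rozansky--Witten invariant whose sign is studied in~\cite{saw,bec-son}. Here it serves to detect parallel tensors.

\begin{proof}[Proof of Theorem~\ref{symplectic}]
We claim that $\Lambda^2E_i^*$ has a non-zero parallel section $\sigma_i$. For $r=2$ this is Proposition~\ref{holonomy}. For $r\geqslant3$ we have $Q(k)=N>0$, and the claim follows from Theorem~\ref{index}(2).

As $E_i$ is irreducible, $\sigma_i$ is non-degenerate and $\g_i=\mathfrak{sp}(E_i)$. The form $\sum\sigma_i$ is holomorphic and non-degenerate, and it is closed by Lemma~\ref{forms}. Finally, $G$ is compact and semisimple, so its only dense connected Lie subgroup is $G$ itself.
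\end{proof}

\section{Comparison with the Obata connection}\label{sec-obata}

We keep the notation of Section~\ref{sec-quartic}, and we assume in addition that the decomposition $E=\bigoplus E_i$ is $\nabla$-parallel. Then $\rho=\sum\rho_i$ with $\rho_i\in\Lambda^{1,0}(\End E_i)$. We view $E_i^*$ as a subbundle of $E^*$, and we call $E_i$ a \textsl{quaternionic line} if it has rank $2$ and $E_i^*$ is $\dagger$-invariant. In that case the holonomy of $\nabla$ on $E_i$ lies in $GL(1,\HH)$.

\begin{lemma}\label{line}
If $E_i$ is not a quaternionic line, then $N>0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{positive}, we only have to consider the case $Q(\chi)=0$, in which $r=2$. Normalise $\sigma_i$ so that $\sigma_i=e^1e^2$ in a unitary coframe. This form is biclosed by Lemma~\ref{forms}, and $\sigma_i\equiv\kappa^1\kappa^2$ by the definition of $\kappa$. Hence
$$\cI\big(e^1(e^1)^\dagger e^2(e^2)^\dagger\big)=-Q(\sigma_i)=-Q(\kappa^1\kappa^2)=\tfrac12Q(\chi)=0.$$
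By (P2), the plane spanned by $e^1$ and $e^2$ is $\dagger$-invariant.
\end{proof}

\begin{proposition}\label{rho}
If $N>0$, then $\rho_i$ is $\partial_J$-exact.
\end{proposition}

\begin{proof}
Let $\beta$ be the biclosed representative of $\rho_i$. We must show that $\beta=0$.

Let $F^\nabla$ be the Obata curvature and put $R^\nabla(X)=F^\nabla(\cdot,JX)$. Autoduality gives $F^\nabla(Y,JX)=F^\nabla(X,JY)$ for $X,Y\in E$. By the second Bianchi identity, $(\nabla_ZF^\nabla)(X,JY)$ is symmetric in $Z,X\in E$. So $R^\nabla$ is closed for the operator $\partial$ defined by $\nabla$, which means that
$$\partial R^\nabla+\rho\cdot R^\nabla=0.$$
Writing $R^\nabla=R+\partial_Jf$, we see that $\rho\cdot R$ is $\partial_J$-exact. Thus $\beta\cdot R_i\equiv0$, that is,
$$R^y_{ab}\beta^x_y\equiv R^x_{ay}\beta^y_b+R^x_{by}\beta^y_a.$$
On the other hand, Lemma~\ref{annihilate} gives $R^x_{ay}\beta^y_b\equiv R^y_{ab}\beta^x_y$. Together these relations imply
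\begin{equation}\label{vanish}
R^x_{ay}\beta^y_b\equiv0,\qquad R^y_{ab}\beta^x_y\equiv0.
\end{equation}

Consider the two biclosed forms with values in $\End E_i$ given by
$$P^x_z=\beta^x_y(\beta^z_y)^\dagger,\qquad\tilde P^w_y=\beta^x_y(\beta^x_w)^\dagger.$$
The first relation in \eqref{vanish} and the definition of $C$ give $Q(P,C)=0$. The second one and the expression for $C$ in Lemma~\ref{identities} give $Q(\tilde P,C)=0$. If $\beta\neq0$, then $\cI(\tr P)=\cI(\tr\tilde P)>0$, so $s(P)$ and $s(\tilde P)$ are non-zero. As $Q(C)>0$, Theorem~\ref{index}(3) shows that $Q(P)$ and $Q(\tilde P)$ are both negative. However,
$$Q(P)=\cI\big(\beta^x_y(\beta^z_y)^\dagger\beta^z_w(\beta^x_w)^\dagger\big)=-\cI\big(\beta^x_y(\beta^x_w)^\dagger\beta^z_w(\beta^z_y)^\dagger\big)=-Q(\tilde P).$$
Hence $\beta=0$.
\end{proof}

We now let the complex structure vary. Recall the following standard consequence of the implicit function theorem.

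\begin{lemma}\label{smooth}
Let $W$ carry an autodual connection such that $\deg W_L=0$ for all $L$ near $L_0$. If $W_{L_0}$ is stable, then $W_L$ is stable for $L$ near $L_0$, and its suitably normalised Hermite--Einstein metric depends smoothly on $L$.
\end{lemma}

\begin{proof}
Take $L_0=I$. We solve the Hermite--Einstein equation with the Einstein constant as an additional unknown. In the metric, the linearisation is the Laplacian on Hermitian endomorphisms, whose kernel and cokernel are spanned by the identity. So the full linearisation becomes invertible once the scale is fixed. The constant vanishes because the degree does. Finally, $W_L$ remains simple by semicontinuity, hence stable by Theorem~\ref{KH}.
\end{proof}

\begin{proposition}\label{constant}
Let $M$ be simply connected and let $E=\bigoplus E_i$ be a $\nabla$-parallel decomposition. Suppose that every $(E_i)_L$ is stable of degree zero for all $L$ in an open disc $U$. Then, for each $i$, one of the following holds:
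\begin{enumerate}
\item $E_i$ has rank $2$ and its Obata holonomy lies in $GL(1,\HH)$;
\item there is a bundle $V$ with an irreducible unitary autodual connection such that $V_L\simeq(E_i)_L$ for all $L\in U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that (1) fails. Let $L_s$ be a smooth path in $U$. Let $h_s$ be the Hermite--Einstein metrics of $(E_i)_{L_s}$, chosen smoothly, and let $D^s$ be their Chern connections. These are irreducible, and they are autodual by Lemma~\ref{D-autodual}. It suffices to show that they are all gauge equivalent.

We claim that $\dot D^s=D^s\phi_s$ for some endomorphism $\phi_s$. Fix $s$, rotate the triple so that $L_s=I$, and write $D=D^s$. By \eqref{pencil}, along the path $\nabla-D^s$ vanishes on the vectors $JX+t(s)X$. Differentiating at $t=0$ gives
$$\dot D(JX)=\dot t\,\rho_i(X).$$
By Lemma~\ref{line} and Proposition~\ref{rho}, $\dot t\,\rho_i=\partial_J\phi$ for some $\phi$. Thus $\dot D=D\phi+\gamma$, with $\gamma$ of type $(1,0)$.

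Differentiating the autoduality equation gives $\partial_J\gamma=0$. Differentiating $D^sh_s=0$ gives $Dw=\dot D+\dot D^*$, where $w=h^{-1}\dot h$. The $(1,0)$-part of this equation is $\gamma=\partial(w-\phi-\phi^*)$. By Lemma~\ref{bochner}, $w-\phi-\phi^*$ is parallel. So $\gamma=0$, which proves the claim.

If we require $\tr\phi_s$ to have integral zero, then $\phi_s$ is unique, and it is smooth in $s$ by elliptic theory. The solution of $\dot a_s=a_s\phi_s$ with $a_0=\mathrm{Id}$ then satisfies $a_s\circ D^s\circ a_s^{-1}=D^0$.
\end{proof}

\section{Existence of hyperk\"ahler metrics}\label{sec-twistor}

In this Section we pass from a disc of complex structures to the whole sphere. Let $\pi:Z=M\times\PP^1\to\PP^1$ be the twistor space, a complex manifold with fibres $(M,L)$~\cite{kal}. As in~\cite{kal-ver}, a bundle $W$ with an autodual connection pulls back to a holomorphic bundle $\mathcal W$ on $Z$, which is trivial on the lines $\{x\}\times\PP^1$. A holomorphic section of $\mathcal W$ is constant on these lines. By \eqref{pencil} it is therefore a parallel section of $W$.

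\begin{lemma}\label{twistor}
Let $V$ carry an irreducible unitary autodual connection and $W$ an autodual one. Suppose that $W_L$ is semistable of degree zero for every $L$, and that $V_L\simeq W_L$ for all $L$ in a non-empty open set. Then there is a parallel isomorphism $V\to W$.
\end{lemma}

\begin{proof}
By Grauert's theorem, $\pi_*\mathcal Hom(\mathcal V,\mathcal W)$ is a vector bundle of positive rank on $\PP^1$. So there is a largest $d$ for which a non-zero holomorphic map $\psi:\mathcal V\otimes\pi^*\mathcal O(d)\to\mathcal W$ exists. By maximality, $\psi$ does not vanish identically on any fibre.

Each $V_L$ is stable of degree zero, so $\psi:V_L\to W_L$ is an injective map of sheaves. Its determinant is a non-zero section of a line bundle of degree zero, and hence has no zeros. Thus $\psi$ is an isomorphism. Restricting it to a line $\{x\}\times\PP^1$ gives $d=0$, and so $\psi$ is parallel.
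\end{proof}

\begin{lemma}\label{splitting}
Let $M$ be simply connected and let $T_L$ be polystable for every $L$. Then there is a $\nabla$-parallel decomposition $E=\bigoplus E_i$ such that the bundles $(E_i)_L$ are stable for all but finitely many $L$.
\end{lemma}

\begin{proof}
The sheaf $\mathcal A=\pi_*\mathcal End\,\mathcal E$ is a locally free sheaf of algebras. As the base is a curve, its fibre at $L$ injects into $H^0(M,\End E_L)$, with equality for all but finitely many $L$.

By Theorem~\ref{symplectic} and Lemma~\ref{bochner}, the algebra $H^0(M,\End E_L)$ is a product of copies of $\CC$. So the fibres of $\mathcal A$ are commutative and reduced, and $\mathcal A$ defines an unramified covering of $\PP^1$. This covering is trivial. Hence $\mathcal A$ has a global basis of orthogonal idempotents. They are $\nabla$-parallel endomorphisms of $E$, and their images are the required summands.
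\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $M$ is hyperk\"ahler, then $\nabla$ is unitary and autodual. So every $T_L$ is polystable by Theorem~\ref{KH}.

Conversely, under either hypothesis, the assumptions of Proposition~\ref{constant} hold for some disc $U$. In the first case we use Lemma~\ref{splitting}. In the second we take the single summand $E$ and use Lemma~\ref{smooth}. In both cases $(E_i)_L$ is a direct summand of $T_L$, so it is semistable of degree zero for every $L$.

If $E_i$ satisfies (2) in Proposition~\ref{constant}, then its Obata holonomy is unitary by Lemma~\ref{twistor}. Suppose that it satisfies (1). By Proposition~\ref{holonomy}, $\det(E_i)_L$ is trivial for $L\in U$. Lemma~\ref{twistor}, with $V$ the trivial line bundle, shows that $\det E_i$ has a $\nabla$-parallel section. So the Obata holonomy of $E_i$ lies in $SL(1,\HH)=Sp(1)$.

The holonomy of $\nabla$ is therefore contained in a compact subgroup of $GL(n,\HH)$, and hence in a conjugate of $Sp(n)$.
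\end{proof}

\begin{remark}\label{finite}
Suppose only that $M$ is simply connected and that $T_I$ is stable. The map $\psi:\mathcal V\otimes\pi^*\mathcal O(d)\to\mathcal E$ still exists. Since $\det\mathcal V$ and $\det\mathcal E$ are trivial, $\det\psi$ is a non-zero section of $\pi^*\mathcal O(-2nd)$. Hence $T_L\simeq V_L$ is stable for all but finitely many $L$. Semistability is needed only at these exceptional points.
\end{remark}

\section{Examples}\label{sec-examples}

\subsection{Example 1}
Polystability cannot be weakened to semistability. Take a hyperk\"ahler K3 surface with four anti-self-dual harmonic forms whose classes are a basis of a primitive integral sublattice. The associated principal $T^4$-bundle is simply connected, and it is an HKT $SL(2,\HH)$-manifold~\cite{swa}.

For each $L$, the bundle $T_L$ is an extension of the pulled-back tangent bundle of the K3 surface by a trivial bundle. Both carry unitary autodual connections, so $T_L$ is semistable. The torus action provides holomorphic vector fields. By Theorem~\ref{symplectic} and Lemma~\ref{bochner}, no $T_L$ is polystable.

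\subsection{Example 2}
Theorem~\ref{main} does not hold for arbitrary compact $SL(n,\HH)$-manifolds. Let $e^{\pm\ell}$, with $\ell>0$, be the eigenvalues of a matrix in $SL(2,\mathbb Z)$. Then $(w_1,w_2)\mapsto(e^\ell w_1,e^{-\ell}w_2)$ preserves a lattice in $\HH^2$. Divide $\HH^3$, with coordinates $(q,w_1,w_2)$, by this lattice, by a lattice of imaginary translations of $q$, and by
$$(q,w_1,w_2)\longmapsto(q+\ell,\,e^\ell w_1,\,e^{-\ell}w_2).$$
The quotient is a compact $SL(3,\HH)$-manifold with unbounded holonomy. The function $x=\operatorname{Re}q$ is pluriharmonic for every $L$. So the metric
$$|dq|^2+e^{-2x}|dw_1|^2+e^{2x}|dw_2|^2$$
is Chern-flat for every $L$, and all the bundles $T_L$ are polystable.

\begin{question}
Can simple connectivity be omitted from Theorem~\ref{main} if the HKT condition is kept? Can the finite set in Remark~\ref{finite} be non-empty?
\end{question}

\end{document}
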